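\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\RZ}{\mathbb R\mathcal Z}
\newcommand{\fla}{\operatorname{fla}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Homotopy groups and scalar curvature of small covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wu and Yu determined when a facial submanifold of a small cover is $\pi_1$-injective, and which $3$-dimensional small covers admit nonnegative scalar curvature. We extend the first result to higher homotopy groups, and the second to every dimension $n\ge5$. A small cover over a simple $n$-polytope $P$ then admits positive scalar curvature exactly when the sphere $\partial P^*$ is zero in the connective real $K$-homology of its flagification. In that case the metric can be chosen invariant. The only other small covers with nonnegative scalar curvature lie over the cube. In dimension $4$ we prove only that the condition is necessary.
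\end{abstract}
\maketitle

\section{Introduction}

Let $P$ be a simple $n$-polytope with $m$ facets, and put $\G=(\Z_2)^m$. Following Davis and Januszkiewicz \cite{DJ}, a \emph{small cover} over $P$ is a closed $n$-manifold $M$ carrying a locally standard $(\Z_2)^n$-action with orbit space $P$. It is the quotient of the real moment-angle manifold $\RZ_P$ by a freely acting subgroup of $\G$. Both manifolds are given their standard smooth structures.

Let $f$ be a proper face of positive dimension. Its preimage $M_f\subset M$ is a \emph{facial submanifold}, and $\mathcal F(f^\perp)$ denotes the set of facets that meet $f$ without containing it. The main theorem of Wu and Yu \cite[Theorem 3.3]{WY} says that $M_f$ is $\pi_1$-injective if and only if any two intersecting members of $\mathcal F(f^\perp)$ intersect in $f$. It has since been used to study $3$-dimensional small covers \cite{Gr,Wu}. To treat the higher homotopy groups we need the following terms.
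\begin{itemize}
\item A \emph{gap of order $e$} is a minimal subset of $\mathcal F(f^\perp)$ having no common point in $f$, and consisting of $e+1$ facets. It is \emph{filled} if these facets have a common point in $P$.
\item The gaps of order $1$ are the edges of a graph on $\mathcal F(f^\perp)$. Let $A_f$ be the set of vertices of those components that contain a filled edge.
\item A gap is \emph{bad} if its order is at least $2$ and it is filled or meets $A_f$.
\end{itemize}

\begin{thm}\label{A}
Let $N_k$ be the kernel of $\pi_k(M_f)\to\pi_k(M)$, and let $r\ge1$.
\begin{itemize}
\item[(a)] $N_k$ is trivial for $1\le k\le r$ if and only if no gap of order $\le r$ is filled.
\item[(b)] $N_k$ is trivial for $2\le k\le r$ if and only if no gap of order $\le r$ is bad. A bad gap of order $e$ gives an epimorphism $N_k\to\pi_k(S^e)$ for every $k\ge2$.
\item[(c)] $M_f$ lifts to a retract of a finite cover of $M$ if and only if no gap is filled.
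\end{itemize}
\end{thm}

The theorem of Wu and Yu is the case $r=1$ of (a). Since $\pi_k(S^e)\ne0$ for $2\le e\le k\le9$ \cite{To}, we can also separate the degrees in that range.

\begin{cor}
For $2\le k\le9$, the submanifold $M_f$ is $\pi_k$-injective if and only if no gap of order $\le k$ is bad.
\end{cor}

This fails for $k=10$ and $\R P^6\subset\R P^7$, because $\pi_{10}(S^6)=0$.

Wu and Yu used their theorem to classify the $3$-dimensional small covers with positive or nonnegative scalar curvature, and they raised the same problem in higher dimensions. Yu \cite{Yu} later constructed higher-dimensional examples. Our second theorem solves the problem for $n\ge5$. Let $K=\partial P^*$. Let $X=\fla(K)$ be its flagification, whose simplices are the sets of pairwise intersecting facets. The inclusion of the sphere $K$ in $X$ defines, up to sign, a class
\[
\alpha(P)\in\widetilde{ko}_{n-1}(X)
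\]
in reduced connective real $K$-homology.

\begin{thm}\label{B}
Let $M$ be a small cover over a simple $n$-polytope $P$, or let $M=\RZ_P$. If $n=3$ or $n\ge5$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ admits a metric of positive scalar curvature.
\item[(ii)] $M$ admits such a metric that is invariant under the canonical action.
\item[(iii)] $\alpha(P)=0$.
\end{itemize}
Moreover, $M$ admits a metric of nonnegative scalar curvature if and only if $\alpha(P)=0$ or $P$ is combinatorially a cube. For $n=4$, both conditions on $P$ remain necessary.
\end{thm}

In particular the answer does not depend on the characteristic function, and $M$ need not be spin or orientable.

\begin{exam}
The class $\alpha(P)$ maps to $[K]\in H_{n-1}(X;\Z)$. If $P$ has no $n+1$ pairwise intersecting facets, then $\dim X=n-1$, so $\alpha(P)\ne0$. If $X$ is $(n-2)$-connected, then $\alpha(P)=0$ exactly when $[K]=0$. If some facet meets all the others, then $X$ is a cone and $\alpha(P)=0$.
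\end{exam}

The general theory of scalar curvature does not give such an equivalence. For a spin manifold of dimension at least five, Stolz and Jung showed that positive scalar curvature exists if the fundamental class vanishes in the \emph{connective} group $ko_n(B\pi_1)$ \cite{St,Fu,RS}. Index theory gives vanishing in \emph{periodic} $KO$-homology. The strongest result of that kind, due to Ma, Wang, Xie, Yu and Zhu \cite{MW}, decides existence only after multiplication by Bott manifolds. The recent theorems on rational inessentiality and Urysohn width \cite{O1,O2} give further necessary conditions. The following obstruction, which is connective, supplies what is missing in our setting.

\begin{thm}\label{C}
For every finite simplicial complex $Y$ and $n\ge2$ there is a constant $C_0$ with the following property. If $N$ is a closed spin Riemannian $n$-manifold with scalar curvature $\ge C_0$, then every $1$-Lipschitz map $N\to Y$ sends $[N]$ to zero in $ko_n(Y)$.
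\end{thm}

Its proof uses several ideas of others. The regularized Jang equation is due to Schoen and Yau \cite{SY}, and its treatment by almost minimizing boundaries to Eichmair \cite{Ei}. Graphs are used to stretch metrics in \cite{O1,O2,MW}. The closest in method is \cite{O2}, which also inserts cylinders along singular hypersurfaces. Our weighted scalar curvature and conformal blow-up are adapted from Brendle and Wang \cite{BW}, who build on work of Bi, Hao, He, Shi and Zhu; see also \cite{BZ}. Torus symmetrization goes back to Gromov and Lawson \cite{GL}. Our proofs do not rely on the theorems of the 2026 preprints. Polyhedral products and scalar curvature also appear together in \cite{HR}, whose full text we have not been able to consult.

Section~\ref{S2} proves Theorem~\ref{A}, Section~\ref{S3} proves Theorem~\ref{C}, and Section~\ref{S4} proves Theorem~\ref{B}.

\section{$\pi_k$-injectivity of facial submanifolds}\label{S2}

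For a simplicial complex $L$ with vertex set $J$, put
\[
\RZ_L=\{x\in[-1,1]^J:\{i:|x_i|<1\}\in L\}.
\]
Thus $\RZ_K\cong\RZ_P$. We use the following standard facts \cite{BP,Da}.
\begin{itemize}
\item[(R1)] If $L_I$ is the full subcomplex on $I\subset J$, then coordinate projection retracts $\RZ_L$ onto $\RZ_{L_I}\times\{1\}^{J\setminus I}$.
\item[(R2)] If $L\subset L'$ have the same $k$-skeleton, then $\RZ_L$ and $\RZ_{L'}$ have the same $(k+1)$-skeleton, and hence the same $\pi_k$.
\item[(R3)] The right-angled Coxeter group $W_L$ acts on the universal cover of $\RZ_L$, and $\pi_1(\RZ_L)=[W_L,W_L]$. If $L$ is flag, this cover is CAT(0).
\end{itemize}
From now on $\sigma\in K$ is the simplex dual to $f$, and $L$ is its link. Then $J=\mathcal F(f^\perp)$. The gaps are the minimal non-faces of $L$, and the filled gaps are those that lie in $K_J$.

\begin{lem}
$N_k$ is isomorphic to the kernel of $\pi_k(\RZ_L)\to\pi_k(\RZ_{K_J})$.
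\end{lem}

\begin{proof}
One component of the preimage of $M_f$ in $\RZ_K$ is $Z_f=\{0\}^\sigma\times\RZ_L\times\{(1,\dots,1)\}$. Passing to these covers does not change the kernel, even for $k=1$, since a loop that is null-homotopic in $M$ lifts to a loop. Now slide the $\sigma$-coordinates from $0$ to $1$ and apply (R1) to $K_J\subset K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
(a) A gap $\mu$ of order $e$ gives a retract $S_\mu=\partial[-1,1]^\mu\cong S^e$ of $\RZ_L$. If $\mu$ is filled, $S_\mu$ bounds a cube in $\RZ_{K_J}$. So the retraction maps $N_k$ onto $\pi_k(S^e)$, and $N_e$ is nontrivial. If no gap of order $\le r$ is filled, then $L$ and $K_J$ have the same $r$-skeleton, and (R2) applies.

(b) Write $A=A_f$ and $B=J\setminus A$. Suppose that $k\ge2$ and that no gap of order $\le k$ is bad. Each such gap is then a pair in $A$ or an unfilled subset of $B$. Hence $L$ has the same $k$-skeleton as the join $\fla(L_A)*L_B$, and $L_B$ has the same $k$-skeleton as $K_B$. By (R2) and (R3), both maps
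\[
\pi_k(\RZ_L)\to\pi_k(\RZ_{L_B})\to\pi_k(\RZ_{K_B})
\]
are isomorphisms. The composite factors through $\pi_k(\RZ_{K_J})$, so $N_k=0$.

It remains to construct the epimorphism for a gap $\mu$ of order $e\ge2$ that contains some $v\in A$. In the graph of gaps of order $1$, choose an embedded path $v=v_0,\dots,v_{p+1}$ whose last edge is filled. Let $s_i\in W_L$ be the generator of $v_i$, and put
\[
w=c(s_ps_{p+1})^2c^{-1},\qquad c=s_1\cdots s_{p-1}\quad(c=1\text{ if }p\le1).
\]
Then $w\in N_1$. This word is reduced and involves $s_1$. The centralizer of $s_0$ is generated by the generators that commute with $s_0$, so $w$ is not in it.

Lift $S_\mu$ to a sphere $S$ through the base vertex of the universal cover $\widetilde Z$ of $\RZ_L$. The components of $\{|x_v|<1\}\subset\widetilde Z$ are product neighbourhoods of separating walls. Since $e\ge2$, the sphere $S$ meets only one of them, the neighbourhood $\mathcal H$ of the wall of $s_0$. As $w$ does not commute with $s_0$, the sphere $wS$ misses $\mathcal H$.

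Extend $x_v|_{\mathcal H}$ by the constants $\pm1$ to a continuous function on $\widetilde Z$. Together with the $x_i$, $i\in\mu\setminus\{v\}$, it defines a retraction $\rho:\widetilde Z\to S$. This retraction sends $wS$ into one facet of the cube. For $a\in\pi_k(S)$ we therefore have $a-wa\in N_k$ and $\rho_*(a-wa)=a$.

(c) Write $M=\RZ_K/H$, and let $H_f\subset H$ be the stabilizer of $Z_f$. If no gap is filled, then $L=K_J$, and $x\mapsto(0,x_J,1)$ is an $H_f$-equivariant retraction onto $Z_f$. So $M_f=Z_f/H_f$ is a retract of $\RZ_K/H_f$. The converse follows from (a).
\end{proof}

\section{A connective obstruction to positive scalar curvature}\label{S3}

We deform the metric so that a given Lipschitz map can be pushed into the $n$-skeleton of its target. There the connective and periodic obstructions agree. In this section manifolds have no boundary but may be incomplete, and $f$ denotes a map. Constants $C$ depend only on $n$ and on the integer $q$ of Proposition~\ref{compress}. Constants $c$ may depend on the geometry at hand.

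\subsection{A spectral bound for graph metrics}
For a metric $g$ on an $n$-manifold with scalar curvature $R_g$, put
\[
Q_g(\phi)=\int\tfrac{4(n+1)}n|d\phi|^2+R_g\phi^2,\qquad
S_n(g,\psi)=R_g-2\Delta\psi-\tfrac n{n+1}|d\psi|^2.
\]
Let $\Lambda(g)$ be the infimum of $Q_g(\phi)/\int\phi^2$ over compactly supported $\phi\neq0$. We have $\Lambda(g)\ge\sigma$ if and only if $S_n(g,\psi)\ge\sigma$ for some $\psi$. Indeed, the latter says that $e^{n\psi/(2n+2)}$ is a positive supersolution; see \cite{FS}. We also use the localization formula
\begin{equation}\label{ims}
Q_g(\phi)=\sum_iQ_g(\eta_i\phi)-\tfrac{4(n+1)}n\int\phi^2\sum_i|d\eta_i|^2\qquad\text{if }\sum_i\eta_i^2=1.
\end{equation}

Suppose $S_n(g,\psi)\ge\sigma$ on $N$. Put $L=e^{-\psi/(n+1)}$ and $\omega=\frac n{2(n+1)}d\psi$. For a function $u$ on $N$ define
\begin{gather*}
g_u=g+L^2du^2,\qquad Z=\frac{L\nabla u}{\sqrt{1+L^2|du|^2}},\\
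H[u]=e^{-\psi}\operatorname{div}(e^\psi Z),\qquad \mathcal D[u]=\tfrac12H[u]^2+2Z(H[u]).
\end{gather*}

\begin{lem}\label{graph}
With norms and volume taken in $g_u$,
\[
Q_{g_u}(\phi)\ge\int(\sigma+\mathcal D[u])\phi^2+2|d\phi-\phi\omega|^2.
\]
\end{lem}

\begin{proof}
On $N\times\R$ put $\hat g=g+L^2dt^2$ and $\hat\psi=\frac{n+2}{n+1}\psi$. The warped product formula gives $S_{n+1}(\hat g,\hat\psi)=S_n(g,\psi)$. The graph of $u$ has induced metric $g_u$. Let $\nu$ be its upward unit normal, $A$ its second fundamental form, and $H_0=\operatorname{tr}A$. Then $H_0+\nu\hat\psi=-H[u]$. The vertical translates of the graph form a foliation with lapse $v=\hat g(\nu,\partial_t)>0$. The first variation of $H_0+\nu\hat\psi$ gives, on the graph,
\begin{equation}\label{jacobi}
\Delta v+\langle d\hat\psi,dv\rangle+\kappa v=0,\qquad
\kappa=|A|^2+(\widehat{\mathrm{Ric}}-\hat\nabla^2\hat\psi)(\nu,\nu)+Z(H[u]).
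\end{equation}
Hence $\int(|d\zeta|^2-\kappa\zeta^2)e^{\hat\psi}\ge0$ for compactly supported $\zeta$. We have $|A|^2\ge H_0^2/n$, and for real $y$,
\[
\tfrac{n+1}nH_0^2+2H_0y+\tfrac{n+1}{n+2}y^2\ge\tfrac12(H_0+y)^2.
\]
Taking $y=\nu\hat\psi$ and using the Gauss equation, we obtain
\[
2\kappa\ge\sigma+\mathcal D[u]-R_{g_u}+2\Delta\hat\psi+\tfrac{n+1}{n+2}|d\hat\psi|^2,
\]
with derivatives taken along the graph. Substitute $\zeta=e^{-\hat\psi/2}\phi$ and integrate by parts. The result is
\[
Q_{g_u}(\phi)-\tfrac{2(n+2)}n\int|d\phi-\phi\omega|^2\ge\int(\sigma+\mathcal D[u])\phi^2.\qedhere
\]
\end{proof}

\subsection{Long necks}
A \emph{$d$-space} is an $n$-manifold $N=N_0\times T^{n-d}$ with a $T^{n-d}$-invariant metric. All functions, maps, subsets and metrics on it are understood to be invariant. In this subsection $(N,g)$ is a $d$-space with $\Lambda(g)\ge\sigma$. We fix $\psi$ as above, made invariant by averaging the supersolution. We also fix a continuous function $x$ such that the band $\{1\le x\le4\}$ is compact, and such that $x$ is smooth with $|dx|\le1$ on this band.

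\begin{lem}\label{stretch}
There are a smooth function $h$ and smooth functions $u_\ell$, $\ell\ge1$, with the following properties.
\begin{itemize}
\item[(i)] $u_\ell$ is a constant $\ge\ell$ on $\{x\le2\}$ and a constant $\le-\ell$ on $\{x\ge3\}$.
\item[(ii)] $u_\ell$ is joined to $0$ by a smooth path of functions that are constant on each of these two sets and satisfy $\mathcal D\ge-C$.
\item[(iii)] $H[u_\ell]$ is bounded independently of $\ell$. Where $|u_\ell|\le\ell/2$, it equals $h+\tau_\ell u_\ell$ for a constant $\tau_\ell\in(0,1/\ell]$.
\end{itemize}
\end{lem}

\begin{proof}
Let $B\ge4$ be a constant, to be chosen below independently of $\ell$. By truncating $40\pi\tan(5\pi(x-2.5))$ we find $h$ such that
\[
h=-B\ \ (x\le2.4),\qquad h=B\ \ (x\ge2.6),\qquad |h|\le B,\qquad \tfrac14h^2-2|dh|\ge-C,
\]
where $C$ does not depend on $B$. Embed $\{1.5\le x\le3.5\}$ in a closed $d$-space by doubling a neighbourhood. Extend $g,\psi,h$ to it, keeping $|h|\le B$. Fix a smooth odd nondecreasing function $\varsigma$ with $\varsigma(y)=y$ on $[0,\frac12]$ and $\varsigma=1$ on $[2,\infty)$. For $s\in[0,\ell]$ and $T\ge1$, let $\Phi$ be the inverse of $y\mapsto y/T+s\varsigma(y)$. On the closed manifold we solve
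\[
H[u]=h+\Phi(u).
\]

\emph{Existence.} The maximum principle gives $|\Phi(u)|\le B$. So $|u|\le s+B/T$ and $|H[u]|\le2B$. Since $\Phi'>0$, the function $\kappa$ in \eqref{jacobi} is bounded below. Write $\Delta'=\Delta+\langle d\hat\psi,d\,\cdot\rangle$ on the graph. Then
\[
\Delta'v\le cv,\qquad |\Delta'u|\le c,\qquad |du|^2_{g_u}=L^{-2}(1-v^2/L^2).
\]
At a minimum of $\log v-ku$ we get $k^2|du|_{g_u}^2\le c+ck$. For a large fixed $k$ this forces $v\ge L/2$ at that point. Hence $v$ is bounded below everywhere, and $|du|_g$ is bounded independently of $s$ and $T$. The continuity method, scaling $h$, now gives a unique solution. It is invariant and depends smoothly on $s$.

\emph{The bound on $\mathcal D$.} Work on $\{2\le x\le3\}$. Where $|\Phi(u)|\le2$, we have $\mathcal D[u]\ge\frac14h^2-2-2|dh|\ge-C$. Elsewhere $\Phi'=T$, and
\[
\mathcal D[u]\ge-2|dh||Z|+2T|Z|^2/L\ge-L|dh|^2/(2T)\ge-1
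\]
for large $T$.

\emph{Cutting off.} Around each point of $\{2.7\le x\le3.2\}$ take a ball of a small fixed radius $\rho$ on which $h=B$. Put $b=\rho-\sqrt{\rho^2-\delta^2}$, where $\delta$ is the distance to the centre. The vector field $Z$ of $b$ is smooth up to the boundary of the ball. We may therefore choose $B$ so that $H[b]\le B/2$ on all these balls. The function $u-b$ has an interior maximum, and there $B+\Phi(u)\le B/2$. Consequently $\Phi(u)\le-B/2$ at the centre.

On this region, $z=u+s+B/T$ thus satisfies $0\le z\le B/T$ and $H[z]=Tz$. This is a uniformly elliptic equation $a^{ij}z_{ij}+b^iz_i=Tz$ with coefficients bounded independently of $T$. Let $\zeta\geq0$ be a fixed function that vanishes on $\{2.8\le x\le3.1\}$ and equals $1$ on the boundary of the region. Comparison with $(B/T)(\zeta+c/T)$ gives $z=O(T^{-2})$ where $\zeta=0$. Interior estimates on balls of radius $T^{-1/2}$ then give $|\nabla^jz|=O(T^{j/2-2})$ on $\{2.9\le x\le3\}$. So $z\to0$ in $C^3$ there as $T\to\infty$, uniformly in $s$.

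For large $T$ we can therefore cut $z$ off on this last set and keep $\mathcal D\ge-C$. We treat $\{2\le x\le2.1\}$ in the same way, and extend by constants to $N$. For $s=0$, the maximum principle gives $u+h/T=O(T^{-2})$ everywhere. The same interior estimates give $u\to0$ in $C^3$, so we may join this function linearly to $0$. Finally, let $u_\ell$ be the function obtained for $s=\ell$. Then (iii) holds with $\tau_\ell=1/(\ell+1/T)$.
\end{proof}

\begin{lem}\label{limit}
Along a sequence $\ell\to\infty$ there are $t_\ell\in[-\ell/4,\ell/4]$ such that the graphs $\Gamma_\ell$ of $u_\ell-t_\ell$ converge, locally in the Hausdorff sense, to a cylinder $\Sigma\times\R$. The set $\Sigma\subset\{2\le x\le3\}$ is compact and invariant. It is a smooth hypersurface outside a compact set $\mathcal S$ of Assouad dimension $\le n-8$, which is empty if $n<8$. Away from $\mathcal S\times\R$ the convergence is smooth, with multiplicity one.
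\end{lem}

\begin{proof}
By the pigeonhole principle, choose $t_\ell$ so that $\{|u_\ell-t_\ell|<\sqrt\ell\}$ has $g$-volume $O(\ell^{-1/2})$. The translates of $\nu$ form a unit vector field whose weighted divergence $-H[u_\ell]$ is bounded. So the subgraphs are uniformly almost minimizing for the weighted perimeter, which is the perimeter of a conformal metric.

We apply the compactness and regularity theory of almost minimizing boundaries \cite[Appendix A]{Ei}. A subsequence converges in $L^1_{\rm loc}$, and the boundaries converge locally in the Hausdorff sense. The singular set of the limit has codimension at least $8$ in the ambient space. Near regular points the convergence is graphical in $C^{1,\alpha}$, and Lemma~\ref{stretch}(iii) makes it smooth. By the choice of $t_\ell$, the limit is a cylinder.

The same theory applies to blow-ups about varying centres. It shows that every blow-up limit of $\mathcal S$ lies in the singular set of a perimeter minimizer in $\R^n$. Thus all weak tangents of $\mathcal S$ have Hausdorff dimension $\le n-8$. The Assouad dimension of a compact set is the largest Hausdorff dimension of a weak tangent \cite[\S5.1]{Fr}.
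\end{proof}

\begin{lem}\label{blow}
For each $A\ge1$ there are smooth functions $w\ge0$ and $\chi:N\to[0,5]$, supported in $\{1<x<4\}$, such that
\[
\chi=5\text{ near }\mathcal S,\qquad e^w\ge A\text{ on }\supp\chi,\qquad |d\chi|_{e^{2w}g}\le1,
\]
and $\Lambda(e^{2sw}g_{u_\ell})\ge\sigma-C$ for all $\ell$ and all $s\in[0,1]$.
\end{lem}

\begin{proof}
If $\mathcal S=\varnothing$, take $w=\chi=0$. Otherwise $n\ge8$. On the closed manifold used above, let $r$ be comparable to the distance from $\mathcal S$ and smooth off $\mathcal S$. Let $\delta(z,y)$ be the distance, smoothly truncated below the injectivity radius. The Assouad bound gives $\int_{B(p,\rho)}r^{-7}\le c\rho^{n-7}$ for $p\in\mathcal S$. Put
\[
G(z)=\int\delta(z,y)^{4-n}r(y)^{-7}\,dy.
\]
Summing over dyadic annuli shows that $G\asymp r^{-3}$ and $|dG|\le cr^{-4}$. For any vector with $|Z|\le1$, the kernel $k=\delta^{4-n}$ satisfies
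\[
\Delta k-\nabla^2k(Z,Z)\le-(n-4)\delta^{2-n}+c\,\delta^{4-n}.
\]
Hence $\Delta G-\nabla^2G(Z,Z)\le-r^{-5}/c$ near $\mathcal S$. The graphs have bounded mean curvature, so $\Delta_{g_{u_\ell}}G$ differs from this expression by $O(|dG|)$, uniformly in $\ell$.

Cut $G$ off away from $\mathcal S$, and regard it as a function on $N\setminus\mathcal S$ supported in the open band. Let $c_1$ be three times the maximum of $|\omega|_g$ on the band. In the metric $g_u$, where $u=u_\ell$, we obtain $\Delta G+c_1|dG|\le c-G^{5/3}/c$. So $U=\log(1+\varepsilon G)$ satisfies
\[
\Delta U+|dU|^2+c_1|dU|\le c\varepsilon-V,\qquad V=\frac{\varepsilon G^{5/3}}{c(1+\varepsilon G)}.
\]
The set $\mathcal S$ has zero capacity, so we only need test functions $\phi$ that vanish near it. Write $D\phi=d\phi-\phi\omega$. Expanding $\int|D\phi-\frac12\phi\,dU|^2\ge0$ gives
\begin{equation}\label{hardy}
\int|D\phi|^2\ge\int\phi^2\left(\tfrac14|dU|^2+\tfrac12|\omega||dU|+\tfrac12V-\tfrac12c\varepsilon\right).
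\end{equation}

Let $w$ be a smooth function of $U$ with $w(0)=0$ and $0\le w'\le\frac13$, constant for large $U$. Conformal covariance of the Yamabe form and $n\ge8$ give
\begin{align*}
Q_{e^{2w}g_u}(e^{-(n-2)w/2}\phi)
&=Q_{g_u}(\phi)+\int\tfrac8n\phi\langle d\phi,dw\rangle-\tfrac{2(n-2)}n\phi^2|dw|^2\\
&\ge Q_{g_u}(\phi)-\int\left(\tfrac12|D\phi|^2+\tfrac5{18}\phi^2|dU|^2+\tfrac13\phi^2|\omega||dU|\right).
\end{align*}
By Lemma~\ref{graph} and \eqref{hardy}, this is at least $\int(\sigma_1+\frac34V-c\varepsilon)\phi^2$, where $\sigma_1=\sigma-C$. The new squared $L^2$ norm is $\int e^{2w}\phi^2$. Moreover,
\[
e^{2w}-1\le\varepsilon G(1+\varepsilon G)^{-1/3}=cV(\varepsilon+1/G)^{2/3}.
\]
Treating large and bounded values of $G$ separately, we get $|\sigma_1|(e^{2w}-1)+c\varepsilon\le1+\frac34V$ for small $\varepsilon$. Fix such an $\varepsilon$. Then $\Lambda(e^{2w}g_u)\ge\sigma_1-1$ for every $w$ as above, and so also for $sw$.

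Near $\mathcal S$ we have $|dU|_g\le c/r\le c'e^{U/3}$. Let $\chi$ be a function of $U$ that rises slowly from $0$ to $5$ on a long interval $[U_0,U_1]$, with $U_0$ large. Choose $w=U/3$ where $U\le U_1$. These functions have the required properties.
\end{proof}

\subsection{Compression to the $n$-skeleton}
Let $B_a\subset\R^q$ be the open ball of radius $a$.

\begin{prop}\label{compress}
Let $(N,g)$ be a $d$-space with $\Lambda(g)\ge\sigma$, and let $q>d$. Let $O\subset N$ be open, and let $f:O\to B_5$ be smooth and proper with $|df|\le1$. Then there are a smooth path of metrics $g_s$, $s\in[0,1]$, with $g_0=g$, and a smooth map $f':O\to B_5$. They satisfy $g_s=g$ and $f'=f$ outside $f^{-1}(\overline B_4)$, and
\[
g_s\ge g/C,\qquad \Lambda(g_s)\ge\sigma-C,\qquad |f'|\ge1,\qquad |df'|_{g_1}\le C.
\]
\end{prop}

\begin{proof}
We use induction on $d$. For $d=0$ the map $f$ is locally constant, and we simply move its values out of $B_1$. For any $d$, the proposition has the following consequence.

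\smallskip
$(*)$ \emph{Let $F:N\to S^q$ satisfy $|dF|\le C$ and equal a point $*$ outside a compact set. Then there are a path $g_s$ with the above bounds and a smooth homotopy $F_s$ from $F$ to $*$. Both are stationary on $\{F=*\}$, and $|dF_s|_{g_1}\le C$.}
\smallskip

To see this, rescale the metric and apply the proposition in the stereographic chart from $*$. Join $f$ to $f'$ linearly, and then contract the complement of $B_1$ to $*$.

Now let $d\ge1$. Put $x=|f|$ on $O$ and $x=5$ elsewhere, and apply Lemmas~\ref{stretch} and~\ref{limit}.

\emph{Step 1: the map near $\mathcal S$.} Put $\hat f=f/|f|$. The quotient of $\Sigma$ by the torus has dimension at most $d-1<q-1$, so $\hat f(\Sigma)$ misses a point of $S^{q-1}$. Let $*$ be its antipode. On a compact neighbourhood $\mathcal U$ of $\Sigma$, move along geodesics to $*$. This gives a smooth family $\hat f_a$, $a\ge0$, with
\[
\hat f_0=\hat f,\qquad \hat f_a=*\ \ (a\ge1),\qquad |\partial_a\hat f_a|\le C,\qquad |d\hat f_a|\le A
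\]
for some $A\geq 1$. Take $w$ and $\chi$ from Lemma~\ref{blow} for this $A$. The maps $\hat f_{a\chi}$, $0\le a\le1$, have derivative at most $C$ in the metric $e^{2w}g$. They join $\hat f$ to a map $F$ that equals $*$ where $\chi\ge1$.

\emph{Step 2: the limit cylinder.} Put $\Sigma'=\Sigma\setminus\mathcal S$, and let $k$ be the metric induced on $\Sigma'\times\R$ by $e^{2w}\hat g$. Smooth convergence and Lemma~\ref{blow} give $\Lambda(k)\ge\sigma-C$. A $t$-invariant metric has the same $\Lambda$ on $\Sigma'\times\R$ as on $\Sigma'\times\R/\Z$: cut off test functions for one inequality, and lift $\psi$ for the other. The quotient is a $(d-1)$-space, and $F|_{\Sigma'}$ equals $*$ outside a compact set. By induction, $(*)$ gives $t$-invariant families $k_s$ and $F_s$. They are stationary where $\chi\ge1$.

Choose a cutoff $\beta:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $k^s=k_{s\beta(t/\rho)}$. The set $\Sigma\cap\{\chi\le4\}$ is compact in $\Sigma'$. Over this set, on each slab of fixed width, $k^s$ is $C^2$-close to some $k_{s'}$ when $\rho$ is large. Apply \eqref{ims} to a cover by wide slabs. For large $\rho$ we get $\Lambda(k^s|_{\{\chi<4\}})\ge\sigma-C$. Fix such a $\rho$, which also satisfies $(1+\sup|\partial_sF_s|)\,|dt|_{\hat g}\le\rho$ over the band.

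\emph{Step 3: back to $N$.} Identify $N$ with $\Gamma_\ell$, so that $t=u_\ell-t_\ell$. Let $\pi$ be the nearest point projection to $\Sigma'$. For large $\ell$ we have $\{|t|\le4\rho\}\subset\mathcal U$, and $(\pi,t)$ identifies $\{\chi\le4,\ |t|\le4\rho\}$ with a part of the cylinder. Put
\[
\tilde g_s=e^{2w}g_{u_\ell}+(k^s-k).
\]
The correction is supported in $\{\chi\le2,\ |t|\le2\rho\}$. On the larger region, $\tilde g_s-k^s\to0$ in $C^2$ as $\ell\to\infty$. For large $\ell$ it follows that $\tilde g_s\ge g/C$. Apply \eqref{ims} with two functions of $(\chi,t/\rho)$. The first equals $1$ on the support of the correction and is supported in $\{\chi<3,\ |t|<3\rho\}$. Both have gradient at most $C$, so $\Lambda(\tilde g_s)\ge\sigma-C$. The required path runs from $g$ to $g_{u_\ell}$ by Lemmas~\ref{graph} and~\ref{stretch}, then to $e^{2w}g_{u_\ell}$ by Lemma~\ref{blow}, and then to $\tilde g_1$.

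Define $\hat f':O\to S^{q-1}$ to be $\hat f$ where $t\le-\rho$, and $*$ where $t\ge\rho$. As $t$ runs from $-\rho$ to $\rho$, use three homotopies in turn: the one from Step~1, the short geodesic homotopy from $F$ to $F\circ\pi$, and $F_s\circ\pi$. The last two are taken to be $*$ where $\chi\ge2$. By the choice of $\rho$, we have $|d\hat f'|_{\tilde g_1}\le C$ for large $\ell$. Finally put $f'=\varrho(|f|)\hat f'$, where $\varrho$ is a fixed nondecreasing smooth function with $\varrho=1$ on $[0,1]$ and $\varrho(x)=x$ for $x\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Suppose a Lipschitz map $f:N\to Y$ takes values in the skeleton $Y^{(q)}$, where $q>n$. Choose a ball inside a $q$-simplex, and smooth $f$ over it. After rescaling, apply Proposition~\ref{compress} with $d=n$. Then project radially to the boundary of the simplex. Repeat this for all simplices of dimension greater than $n$, in decreasing order of dimension. We obtain a metric $g'$ and a map $f':N\to Y^{(n)}$ homotopic to $f$ in $Y$, with
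\[
\operatorname{Lip}_{g'}(f')\le C_1,\qquad \Lambda(g')\ge\min R_g-C_1.
\]
Here $C_1$ depends only on $Y$ and $n$.

Thicken $Y^{(n)}$ to a homotopy equivalent compact smooth manifold $Y'$ with boundary, and smooth $f'$ as a map to $Y'$. Spanier--Whitehead duality gives a finite complex $D$ and a class $[E_0]-[E_1]\in KO^0(Y'\times D)$ whose slant product $KO_n(Y')\to KO^{-n}(D)$ is injective. Fix metric connections on $E_0$ and $E_1$ along $Y'$. By the real families index theorem \cite{AS}, \cite[III.16]{LM}, the image of $f'_*[N]$ is the difference of two family indices over $D$. They are those of the Clifford-linear Dirac operators twisted by the pullbacks of $E_0$ and $E_1$.

Let $\xi$ lie in the kernel of one of these operators. It satisfies the refined Kato inequality $|\nabla\xi|^2\ge\frac n{n-1}|d|\xi||^2$. Since $\frac n{n-1}\ge\frac{n+1}n$, the Lichnerowicz formula gives
\[
0\ge Q_{g'}(|\xi|)-C_2\int|\xi|^2,
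\]
where $C_2$ depends only on $Y$ and $n$. If $C_0>C_1+C_2$, all these operators are invertible. Hence $f'_*[N]=0$ in $KO_n(Y^{(n)})$.

The cofibre of $ko\to KO$ has homotopy only in negative degrees. Its $(n+1)$st homology therefore vanishes on an $n$-dimensional complex. So $ko_n(Y^{(n)})\to KO_n(Y^{(n)})$ is injective, and the theorem follows.
\end{proof}

\section{Small covers and nonnegative scalar curvature}\label{S4}

Let $CX=\{x\in[0,\infty)^m:\supp x\in X\}$ be the open cone on $X$. Its one-point compactification $SX$ is the suspension of $X$. We regard $\alpha(P)$ as the class of the sphere $SK$ in $\widetilde{ko}_n(SX)$.

\subsection{The obstruction}

\begin{prop}\label{nec}
If $n\ge2$ and $\RZ_P$ admits positive scalar curvature, then $\alpha(P)=0$.
\end{prop}

\begin{proof}
The cube complex $\RZ_X$ is nonpositively curved and has residually finite fundamental group. Its tangent cone at the vertex $o=(1,\dots,1)$ is $CX$. Given $\rho>0$, take a finite cover $Z'$ in which the ball of radius $2\rho$ about a lift of $o$ is isometric to the corresponding ball in the CAT(0) universal cover. On this ball the logarithm map to $CX$ is $1$-Lipschitz and preserves the distance to $o$. Rescale it by $1/\rho$ and collapse the complement of the unit ball. This gives an $O(1/\rho)$-Lipschitz map $\Theta:Z'\to SX$, for a fixed simplicial metric on $SX$.

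Let $N\subset Z'$ be the preimage of $\RZ_K$. It is spin, because $\RZ_P$ is stably parallelizable. Only $o$ is mapped to the cone point. Pushing radially outwards, we see that $\Theta|_N$ is homotopic to a collapse map $N\to SK$ of degree $\pm1$, followed by the inclusion. So the reduced part of $\Theta_*[N]$ is $\pm\alpha(P)$.

Fix a metric of positive scalar curvature on $\RZ_P$. Deform $\RZ_P\to\RZ_X$ to a Lipschitz map, and lift the deformation to $N$. Neither the Lipschitz constant of the lift nor the curvature bound depends on $\rho$. For large $\rho$, Theorem~\ref{C} applies after rescaling and gives $\alpha(P)=0$.
\end{proof}

\subsection{Invariant metrics}
Let $E$ be a compact manifold and $\Theta:E\to SX$ a continuous map. Call a smooth map $\varphi:\Theta^{-1}(CX)\to\R^m$ \emph{adapted} if
\begin{itemize}
\item $\varphi_i>0$ where $\Theta_i=0$, and $\varphi_i<0$ where $\Theta_i\ge2$;
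\item $\varphi$ and its restriction to the boundary are transverse to all coordinate subspaces.
\end{itemize}
The first condition is convex and the second is generic. So adapted maps exist, and they extend over bordisms. Each of them defines a compact smooth $\G$-manifold
\[
Z(\varphi)=\{(p,y):\varphi_i(p)=y_i^2,\ 1\le i\le m\}
\]
with orbit space $\{\varphi\ge0\}$. The face $\{\varphi_i=0,\ i\in\tau\}$ of this orbit space is empty unless $\tau\in X$.

\begin{exam}\label{model}
Write $P=\{\varphi\ge0\}\subset\R^n$, where the $\varphi_i$ are affine functions defining the facets. Put $\Theta_i=\max\{0,(1-\varphi_i)/(1+\varphi_i)\}$ where all $\varphi_i>-1$, and put $\Theta=\infty$ elsewhere. After multiplying $\varphi$ by a large constant, this is a map $S^n\to SK$. It has degree $\pm1$: it is a local homeomorphism at a vertex of $P$, and no other point has the same image. The map $\varphi$ is adapted, and $Z(\varphi)=\RZ_P$.
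\end{exam}

We need the following known description of the kernel of $\Omega^{\rm Spin}_n\to ko_n$; see also \cite{RS}.

\begin{thm}\label{kernel}
Let $Y$ be a finite complex, and let $a\in\Omega_n^{\rm Spin}(Y)$ vanish in $ko_n(Y)$.
\begin{itemize}
\item[(i)] \textup{(Stolz \cite{St})} An odd multiple of $a$ is represented by a composite $E\to B\to Y$, where $E\to B$ is an $\mathbb HP^2$-bundle with structure group $PSp(3)$.
\item[(ii)] \textup{(Jung, F\"uhring \cite{Fu})} Some multiple $2^ja$ is represented by a map $\Theta:E\to Y$ of the following kind. There are closed manifolds $Q_1,\dots,Q_k$ of positive scalar curvature, an open cover $\{A_i\}$ of $E$, and compatible splittings $\bigcap_{i\in I}A_i\cong B_I\times\prod_{i\in I}Q_i$. There is a partition of unity $\{\chi_i\}$ subordinate to the cover. On $A_i$, the map $\Theta$ and all the $\chi_l$ are constant along the factor $Q_i$.
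\end{itemize}
\end{thm}

Part (ii) expresses that $2^ja$ bounds in Baas--Sullivan bordism with singularities $Q_i$. The $\chi_i$ are obtained from cutoff functions of the compatible collar coordinates.

\begin{lem}\label{fibres}
Let $Y=SX$. In both cases of Theorem~\ref{kernel} there is an adapted map $\varphi$ on $E$ such that $Z(\varphi)$ has a $\G$-invariant metric of positive scalar curvature.
\end{lem}

\begin{proof}
In case (i), pull back an adapted map $\varphi_B$ from $B$. Then $Z(\varphi)$ is the pullback of the bundle along the invariant map $Z(\varphi_B)\to B$. Take an invariant connection metric and shrink the fibres.

In case (ii), for $p\in E$ put $I=\{i:p\in\supp\chi_i\}$. Then $p$ has neighbourhoods $B'\times\prod_{i\in I}Q_i$, with $B'$ arbitrarily small, that miss $\supp\chi_l$ for all $l\notin I$. Bump functions on the sets $B'$ give partitions of unity that are constant along $Q_i$ near $\supp\chi_i$, for every $i$. Use one of them to approximate each $1-\Theta_l$ within $\frac12$, and add a small generic constant vector. The result is an adapted map $\varphi$ with the same constancy property.

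Thus $Z(\varphi)$ inherits the local splittings, with $\G$ acting on the first factor. Patch invariant product metrics by such a partition of unity, always using the given metrics on the $Q_i$. Near each point the resulting metric is still a Riemannian product with the factors $Q_i$, $i\in I$. Multiply the metric on each factor $Q_i$ by $e^{-2b\chi_i}$. By the warped product formula, the scalar curvature becomes
\[
\sum_{i\in I}e^{2b\chi_i}R_{Q_i}+O(b^2).
\]
Since $\max_i\chi_i\ge1/k$, it is positive for large $b$.
\end{proof}

The next proof follows the usual pattern of equivariant bordism arguments; compare \cite{Ha}. It uses two further results.
\begin{itemize}
\item Equivariant surgeries of codimension at least three preserve the existence of an invariant metric of positive scalar curvature \cite[Theorem 11.1]{BB}.
\item Let $W$ be a compact smooth cobordism, possibly between manifolds with boundary. If $(W,\partial_-W)$ is $j$-connected and $j\le\dim W-4$, then $W$ is built on $\partial_-W$ from handles of index greater than $j$ \cite{Wa}.
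\end{itemize}

\begin{prop}\label{suf}
If $n\ge5$ and $\alpha(P)=0$, then $\RZ_P$ has a $\G$-invariant metric of positive scalar curvature.
\end{prop}

\begin{proof}
The map $S^n\to SX$ of Example~\ref{model} is zero in $ko_n(SX)$. An odd number and a power of $2$ are coprime. So this map is spin bordant to a disjoint union of maps of the two kinds in Theorem~\ref{kernel}. Extend the adapted maps of Example~\ref{model} and Lemma~\ref{fibres} over the bordism. We obtain a $\G$-bordism $Z$ from $\RZ_P$ to a possibly empty manifold $Z_1$ with an invariant metric of positive scalar curvature.

The orbit space $V=Z/\G$ is a spin manifold with corners. Let $V_\tau$ be its face $\{\varphi_i=0,\ i\in\tau\}$, so that $V_\varnothing=V$, and put $P_\tau=P\cap V_\tau$. Suppose that $|\tau|\le2$ and $V_\tau\ne\varnothing$. Then $\tau\in X$. Since $X$ and $K$ have the same edges, $P_\tau$ is a nonempty face of $P$. In particular it is contractible.

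For $|\tau|=2,1,0$, in this order, we make each nonempty $V_\tau$ $(2-|\tau|)$-connected by surgery. The manifold $V_\tau$ is spin, because its normal bundle in $V$ is trivial. For $j=0,\dots,2-|\tau|$ in turn, the classes to be killed are therefore represented by finitely many embedded $j$-spheres with trivial normal bundles in the interior of $V_\tau$. Such a sphere has an invariant neighbourhood in $Z$ of the form
\[
\G\times_{\G_\tau}\big(S^j\times D(\R^b\oplus\R^\tau)\big),\qquad b=n+1-|\tau|-j,
\]
where $\G_\tau=(\Z_2)^\tau$ acts on $\R^\tau$ by signs. Perform equivariant surgery on it. For $j\le1$, choose the framing of $\R^b$ so that the spin structure extends to the new orbit space; for $j=2$ this is automatic. The effect on $V_\tau$ is an ordinary surgery. Only faces $V_{\tau'}$ with $\tau'\subset\tau$ change, so the earlier steps are preserved.

For $|\tau|\le2$, the pair $(V_\tau,P_\tau)$ is now $(2-|\tau|)$-connected. Since $n\ge5$, we have $2-|\tau|\le\dim V_\tau-4$. Hence $V_\tau$ is built on $P_\tau$ from handles of index at least $3-|\tau|$. For $|\tau|\ge3$ this holds trivially.

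Using collars of the faces, cut $V$ into blocks $V_\tau\times[0,1]^\tau$. Their preimages in $Z$ are $\G\times_{\G_\tau}(V_\tau\times[-1,1]^\tau)$. Start from a collar of $\RZ_P$ and add these pieces in order of increasing $|\tau|$. Each piece is attached along the orbit of
\[
\big(P_\tau\times[-1,1]^\tau\big)\cup\big(V_\tau\times\partial[-1,1]^\tau\big).
\]
So a handle of index $j$ in $(V_\tau,P_\tau)$ gives an equivariant handle of index $j+|\tau|\ge3$ in $Z$. Reading this decomposition backwards, we obtain $\RZ_P$ from $Z_1$ by equivariant surgeries of codimension at least three.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Metrics on $M$ lift to $\RZ_P$, and $\G$-invariant metrics on $\RZ_P$ descend to invariant metrics on $M$. So Proposition~\ref{nec} gives (i)$\Rightarrow$(iii) in all dimensions, and Proposition~\ref{suf} gives (iii)$\Rightarrow$(ii) for $n\ge5$. The implication (ii)$\Rightarrow$(i) is trivial.

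For $n=3$, cut $K$ along its empty triangles into flag spheres and copies of $\partial\Delta^3$. Then $X$ consists of these flag spheres and solid tetrahedra, glued along triangles in the pattern of a tree. A flag summand would make $[K]$ nonzero in $H_2(X)$. So $\alpha(P)=0$ forces $P$ to come from $\Delta^3$ by vertex cuts, and (ii) follows from \cite[Proposition 4.8 and its proof]{WY}.

Finally, suppose that $M$ has nonnegative scalar curvature and $\alpha(P)\ne0$. Then $M$ admits no metric of positive scalar curvature, so the given metric is Ricci-flat by Bourguignon's theorem. By the Cheeger--Gromoll theorem, $\pi_1(M)$ is virtually abelian; see \cite{Be} for both results. Hence $W_K$ is virtually abelian. No facet can be disjoint from two others, since $W_K$ would then contain $\Z_2*(\Z_2)^2$ or $\Z_2*\Z_2*\Z_2$. Thus $X$ is a cone or the boundary of a cross-polytope. The inclusion $K\subset X$ is not null-homotopic, so $X$ is the boundary of a cross-polytope and $K=X$. This means that $P$ is a cube. Conversely, the real moment-angle manifold of a cube is a torus with an invariant flat metric.
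\end{proof}

For $n=4$ the handle cancellation in Proposition~\ref{suf} is not available. We do not know whether $\alpha(P)=0$ implies (i) or (ii) in that dimension.

\end{document}
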